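\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}{Definition}[section]
\newtheorem*{problems}{Problems}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\co}{co}

\begin{document}

\title[The weak approximate fixed point property]{On convex sets with the weak approximate fixed point property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a bounded convex subset of a Hausdorff topological vector space $X$. For a large class of spaces, which includes all those with $K$-analytic weak$^*$ dual, we prove that $C$ has the weak approximate fixed point property if and only if each sequence in $C$ has a weakly Cauchy subsequence. In metrizable locally convex spaces, $(LF)$-spaces and $(DF)$-spaces this happens exactly when $C$ contains no $\ell_1$-sequence, and it suffices to test Lipschitz maps. Earlier characterizations, even in Banach spaces, required the property of all closed convex subsets of $C$ at once. Some assumption on $X$ is needed: we construct a complete locally convex space which fails the property although each of its bounded sequences has a weakly Cauchy subsequence. This answers a question of Barroso, Kalenda and Lin in the negative.
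\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Hausdorff topological vector space (HTVS) with dual $X^*$, and let $C\subset X$ be nonempty, bounded and convex. If $X$ is normed and $C$ is not totally bounded, then by Lin and Sternfeld \cite{LS} some Lipschitz map $f\colon C\to C$ keeps $x-f(x)$ away from zero. Barroso, Kalenda and Rebou\c cas \cite{BKR} extended this to locally convex spaces (LCS). One may still hope that $x_n-f(x_n)$ tends to zero along some sequence in a weaker topology. For a set $Z\subset X^*$ we write $\sigma(X,Z)$ for the topology of pointwise convergence on $Z$, which need not be Hausdorff.

\begin{definition}
A $\sigma(X,Z)$-approximate fixed point sequence of a map $f\colon C\to C$ is a sequence $(x_n)$ in $C$ with $z(x_n-f(x_n))\to0$ for all $z\in Z$. The set $C$ has the $\sigma(X,Z)$-approximate fixed point property ($\sigma(X,Z)$-AFPP) if each continuous $f\colon C\to C$ has such a sequence. The space $X$ has the property if all its nonempty bounded closed convex subsets do. For $Z=X^*$ we replace the prefix $\sigma(X,Z)$ by ``weak''.
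\end{definition}

In Banach spaces the weak-AFPP was established for weakly compact convex sets by Barroso \cite{Ba} and for Asplund spaces by Barroso and Lin \cite{BL}. Kalenda \cite{Ka} then showed that a bounded closed convex set $C$ contains no $\ell_1$-sequence if and only if \emph{every nonempty closed convex subset} of $C$ has the weak-AFPP. Barroso, Kalenda and Lin proved the same in metrizable LCS \cite[Theorem 3.3]{BKL}. They also gave a version in terms of weakly Cauchy subsequences for spaces with a compatible metrizable topology \cite[Theorem 4.3]{BKL}. Later Ruess \cite{Ru} carried the criteria for non-containment of $\ell_1$ over to locally complete LCS with metrizable bounded sets, and Komisarchik and Megrelishvili \cite{KM} obtained Rosenthal's dichotomy for such spaces without completeness.

Two matters are left unsettled in \cite{Ka,BKL}. First, if $C$ contains an $\ell_1$-sequence, those theorems produce a subset of $C$ without the weak-AFPP but do not decide the property for $C$ itself, for instance for the unit ball of $C[0,1]$. Composing with a retraction onto the subset does not help, as retractions need not respect weakly null differences. Second, there is the role of metrizability. At the end of \cite{BKL} it is asked whether, in every Hausdorff LCS $X$, the condition
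\begin{itemize}
\item[(R)] each bounded sequence in $X$ has a weakly Cauchy subsequence
\end{itemize}
is equivalent to the weak Fr\'echet-Urysohn property of all bounded separable sets, and whether it is equivalent to the weak-AFPP of $X$. (A space is Fr\'echet-Urysohn if each point in the closure of a subset is the limit of a sequence from that subset.)

We settle both matters. In Section~\ref{sec:2} we characterize the $\sigma(X,Z)$-AFPP of a single convex set whenever $Z$ has a suitable resolution (Theorem~\ref{thm:main}). Neither local convexity of $X$ nor closedness of $C$ is required. The main step is the construction of a weakly continuous map without weak approximate fixed point sequences, which works in every HTVS (Theorem~\ref{thm:map}). In Section~\ref{sec:3} we deduce that, in metrizable LCS and far beyond, $C$ has the weak-AFPP exactly when it contains no $\ell_1$-sequence, and that Lipschitz maps suffice to decide this (Theorem~\ref{thm:l1}). Section~\ref{sec:4} shows that the statement without any hypothesis on $X$ is false: there is a complete Mackey space which satisfies (R) and fails the weak-AFPP (Theorem~\ref{thm:counter}). Both questions of \cite{BKL} thus have negative answers. We close with counterexamples to the reverse implications, one of them under the continuum hypothesis, and with some problems.

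\section{A characterization of the $\sigma(X,Z)$-AFPP in HTVS}\label{sec:2}

Throughout this section $(X,\tau)$ is a HTVS and $C\subset X$ is a nonempty bounded convex set. Subsets of $X^*$ carry the weak$^*$ topology, and $\N^\N$ is ordered coordinatewise. A polytope is the convex hull of a finite set.

\begin{definition}
A c-resolution of a set $Z\subset X^*$ is a family $(A_\alpha)_{\alpha\in\N^\N}$ with union $Z$ such that $A_\alpha\subset A_\beta$ for $\alpha\le\beta$, and each countable subset of each $A_\alpha$ lies in a compact subset of $Z$.
\end{definition}

If $Z$ is the union of compact sets $K_n$, then $A_\alpha=K_1\cup\dots\cup K_{\alpha(1)}$ is a c-resolution. This applies to $Z=X^*$ when $X$ is metrizable, and hence also when $X$ has a metrizable vector topology with the same dual. More generally, let $Z$ be $K$-analytic, that is, the image of $\N^\N$ under an upper semicontinuous compact-valued map $\Theta$. Then $A_\alpha=\bigcup_{\beta\le\alpha}\Theta(\beta)$ is a c-resolution. Our first main result reads as follows.

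\begin{thm}\label{thm:main}
Suppose that $Z\subset X^*$ has a c-resolution. Then the following are equivalent.
\begin{itemize}
\item[(1)] $C$ has the $\sigma(X,Z)$-AFPP.
\item[(2)] Every nonempty convex subset of $C$ has the $\sigma(X,Z)$-AFPP.
\item[(3)] Every $\sigma(X,Z)$-to-$\tau$ continuous map $f\colon C\to C$ has a $\sigma(X,Z)$-approximate fixed point sequence.
\item[(4)] Every map $f\colon C\to C$ which is $\tau$-to-$\sigma(X,Z)$ continuous on each polytope in $C$ has a $\sigma(X,Z)$-approximate fixed point sequence.
\item[(5)] Every sequence in $C$ has a $\sigma(X,Z)$-Cauchy subsequence.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:tvs}
If $X$ is metrizable, or more generally if $X^*$ is $K$-analytic, then $C$ has the weak-AFPP if and only if each sequence in $C$ has a weakly Cauchy subsequence.
\end{cor}

We begin with the construction behind (3)$\Rightarrow$(5). Rosenthal's theorem \cite[Theorem 1]{Ro} says that a uniformly bounded sequence of real functions on a set has a subsequence which either converges pointwise or is equivalent, in the supremum norm, to the basis of $\ell_1$. The proof in \cite{Ro} gives more. If no subsequence converges pointwise, then there are a subsequence $(g_n)$ and numbers $a<b$ such that, for any disjoint finite sets $I,J\subset\N$, at some point we have $g_n<a$ for all $n\in I$ and $g_n>b$ for all $n\in J$.

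\begin{lem}\label{lem:cantor}
Let $L\subset X^*$ be compact, and suppose that some sequence in $C$ has no $\sigma(X,L)$-Cauchy subsequence. Then there are a sequence $(u_n)$ in $C$, numbers $a<b$, a compact set $M\subset L$ and a continuous surjection $\pi\colon M\to\{0,1\}^\N$ such that
\begin{itemize}
\item[(i)] $z(u_n)\le a$ if $\pi(z)_n=0$, and $z(u_n)\ge b$ if $\pi(z)_n=1$;
\item[(ii)] $\pi$ maps no proper closed subset of $M$ onto $\{0,1\}^\N$.
\end{itemize}
\end{lem}

\begin{proof}
Regard the terms of the given sequence as functions on $L$. They are pointwise bounded, so after composition with $\arctan$ they still have no pointwise convergent subsequence. Hence there are a subsequence $(u_n)$ and numbers $a<b$ as in the statement preceding the lemma. Let $L_0$ be the compact set of those $z\in L$ for which $z(u_n)\notin(a,b)$ for all $n$, and define $\pi$ on $L_0$ by (i). This map is continuous, and it is onto by compactness. By compactness and Zorn's lemma there is a minimal closed set $M\subset L_0$ with $\pi(M)=\{0,1\}^\N$.
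\end{proof}

The next theorem needs no resolution. Its map pushes $C$ along a polygonal ray, as in Klee's constructions \cite{Kl}, and its verification uses a category argument of the kind found in \cite{OR}. The difficulty is to choose the position on the ray so that no weakly null perturbation can catch up with it.

\begin{thm}\label{thm:map}
Let $L\subset X^*$ be compact, and suppose that some sequence in $C$ has no $\sigma(X,L)$-Cauchy subsequence. Then there is a $\sigma(X,L)$-to-$\tau$ continuous map $f\colon C\to C$ with no $\sigma(X,L)$-approximate fixed point sequence.
\end{thm}

\begin{proof}
Take $(u_n)$, $a$, $b$, $M$, $\pi$ from Lemma~\ref{lem:cantor} and put $\eps=(b-a)/3$. Below, $r,s,t$ denote finite, possibly empty, $0$-$1$ sequences, and $|s|$ is the length of $s$. Each sequence counts as an extension of itself. Let
\[
V_s=\{z\in M:\pi(z)\text{ extends }s\}.
\]
These sets are nonempty and open in $M$. Moreover, \emph{every nonempty open set $V\subset M$ contains some $V_s$}, because the closed set $\pi(M\setminus V)$ misses a cylinder by (ii). Choose $z_s^0,z_s^1\in V_s$ such that $\pi(z_s^i)$ is $s$ followed by the constant sequence $i$, and put $\psi_s=z_s^1-z_s^0$. By (i),
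\begin{equation}\label{eq:psi}
\psi_s(u_n)\ge3\eps\qquad\text{whenever }n>|s|.
\end{equation}

Call a finite set $F$ of sequences \emph{full} if it has an element $r$ such that every $s$ with $|s|=|r|$ has an extension in $F$. For example, $\{\emptyset\}$ is full. For $n\in\N$ let $\mathcal F_n$ be the finite nonempty family of those full sets whose elements all have length less than $n$. Put
\[
h_n(x)=\min_{F\in\mathcal F_n}\,\max_{t\in F}|\psi_t(x)|,\qquad x\in C.
\]
Each $h_n$ is $\sigma(X,L)$-continuous, and $h_1\ge h_2\ge\cdots$.

We claim that $h_n(x)\to0$ for each $x\in C$. Fix $\delta>0$. The function $z\mapsto z(x)$ is continuous, so each $V_s$ has a nonempty open subset on which its oscillation is less than $\delta$. That subset contains some $V_t$. Thus each $s$ has an extension $t(s)$ with $|\psi_{t(s)}(x)|<\delta$. With $r=t(\emptyset)$, the set $\{r\}\cup\{t(s):|s|=|r|\}$ is full, and so $h_n(x)<\delta$ for large $n$.

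Let $\varphi\colon[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,\eps/2]$ and to $1$ on $[\eps,\infty)$. Let $\gamma\colon[1,\infty)\to C$ satisfy $\gamma(n)=u_n$ and be affine on each $[n,n+1]$. Define
\[
k(x)=1+\sum_{n=1}^\infty\varphi(h_n(x)),\qquad f(x)=\gamma(k(x)).
\]
The open sets $\{h_N<\eps/2\}$ cover $C$, and on the $N$-th of them all terms with $n\ge N$ vanish. Hence $f$ is $\sigma(X,L)$-to-$\tau$ continuous.

Let $x\in C$ and $n=\lfloor k(x)\rfloor$. Then $h_n(x)<\eps$, since otherwise $k(x)\ge n+1$. Also $f(x)$ lies on the segment $[u_n,u_{n+1}]$. By \eqref{eq:psi}, there is therefore a full set $F$ with
\begin{equation}\label{eq:gap}
\psi_t(f(x)-x)>2\eps\qquad\text{for all }t\in F.
\end{equation}

Suppose that $w_j=f(x_j)-x_j$ tends to $0$ pointwise on $L$. Let $F_j$ be a full set satisfying \eqref{eq:gap} for $x_j$, with fullness witnessed by $r_j\in F_j$. Since $\psi_{r_j}(w_j)>2\eps$, no value of $r_j$ occurs infinitely often. Hence $|r_j|\to\infty$. The closed sets
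\[
\{z\in M:|z(w_j)|\le\eps\text{ for all }j\ge i\},\qquad i\in\N,
\]
cover $M$. By Baire's theorem one of them, say the $i$-th, contains some $V_s$. Take $j\ge i$ with $|r_j|\ge|s|$. Then $F_j$ contains an extension $t$ of $s$. Both $z_t^0$ and $z_t^1$ belong to $V_s$, so $\psi_t(w_j)\le2\eps$. This contradicts \eqref{eq:gap}.
\end{proof}

Next we pass from compact sets of functionals to the whole of $Z$. For a Polish space $P$ let $B_1(P)\subset\R^P$ be the space of functions of the first Baire class, with the pointwise topology. We use two classical results.
\begin{itemize}
\item (Bourgain, Fremlin and Talagrand \cite[Theorem 3F]{BFT}.) A relatively countably compact subset of $B_1(P)$ has compact Fr\'echet-Urysohn closure in $B_1(P)$.
\item (Baire, see \cite[Theorem 24.15]{Ke}.) A function belongs to $B_1(P)$ if and only if its restriction to each nonempty compact set has a point of continuity.
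\end{itemize}
The first was brought into this subject in \cite{Ka}. The reduction from a resolution to a separable metric space is in the spirit of \cite{CO}.

\begin{lem}\label{lem:FU}
Let $(A_\alpha)$ be a c-resolution of $Z$, and let $S\subset X$ be nonempty, countable and bounded. Suppose that for each $\alpha$ and each countable $N\subset A_\alpha$, every sequence in $S$ has a $\sigma(X,\overline N)$-Cauchy subsequence. Then the closure of $S$ in $\R^Z$ is compact and Fr\'echet-Urysohn. In particular, every sequence in $S$ has a $\sigma(X,Z)$-Cauchy subsequence.
\end{lem}

\begin{proof}
Define the continuous map $e\colon Z\to\R^S$ by $e(z)=(z(x))_{x\in S}$. Let $P$ be the closure of
\[
G=\{(\alpha,e(z)):\alpha\in\N^\N,\ z\in A_\alpha\}
\]
in $\N^\N\times\R^S$, and let $\rho\colon P\to\R^S$ be the second projection. The space $P$ is Polish.

Let $M\subset P$ be nonempty and compact. We claim that $\rho(M)\subset e(\overline N)$ for some $\beta$ and some countable $N\subset A_\beta$. Fix a metric on $P$ and choose finite sets $G_k\subset G$ at Hausdorff distance less than $1/k$ from $M$. The set $M\cup\bigcup_kG_k$ is compact, so the first coordinates of its points have an upper bound $\beta\in\N^\N$. Hence $\rho(\bigcup_kG_k)=e(N)$ for a countable $N\subset A_\beta$. Now $\overline N$ is a compact subset of $Z$, so $e(\overline N)$ is closed and contains $\rho(M)$. This proves the claim. Applied to singletons, it gives $\rho(P)=e(Z)$.

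Each $x\in S$ defines a continuous function $\hat x(\alpha,y)=y(x)$ on $P$. Let $H$ be the closure of $\{\hat x:x\in S\}$ in $\R^P$. Since $\rho(P)=e(Z)$, both $H$ and the closure of $S$ in $\R^Z$ are canonically homeomorphic to the closure of the coordinate functions in $\R^{e(Z)}$. They are compact because $S$ is bounded.

Let again $M\subset P$ be nonempty and compact. By the claim and the hypothesis, each sequence of functions $\hat x|_M$ has a pointwise convergent subsequence. So these functions form a relatively countably compact subset of $B_1(M)$, and the Bourgain-Fremlin-Talagrand theorem gives $g|_M\in B_1(M)$ for all $g\in H$. By Baire's characterization, $H\subset B_1(P)$. A second application of the Bourgain-Fremlin-Talagrand theorem shows that $H$ is Fr\'echet-Urysohn. Finally, compact Fr\'echet-Urysohn spaces are sequentially compact.
\end{proof}

The last ingredient is a countable form of \cite[Theorem 2.1(i)]{BKL}. As there, it rests on Brouwer's theorem.

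\begin{lem}\label{lem:brouwer}
Let $Z\subset X^*$ be arbitrary, and let $f\colon C\to C$ be $\tau$-to-$\sigma(X,Z)$ continuous on each polytope in $C$. Then $0$ is in the $\sigma(X,Z)$-closure of a countable subset of $\{x-f(x):x\in C\}$.
\end{lem}

\begin{proof}
Choose a nonempty countable set $S\subset C$ which is closed under $f$ and under rational convex combinations. Let $\eps>0$ and $\Phi=(z_1,\dots,z_m)\colon X\to\R^m$, where $z_i\in Z$. It suffices to find $x\in S$ with $\|\Phi(x-f(x))\|<\eps$.

Take a finite set $A\subset S$ such that the open $\eps$-balls around the points of $\Phi(A)$ cover the compact set $\overline{\Phi(S)}$. Put $Q=\co A$. Since $S\cap Q$ is dense in $Q$, we have $\Phi(f(Q))\subset\overline{\Phi(S)}$. The continuous functions
\[
\lambda_v(x)=\max\{0,\eps-\|\Phi(f(x))-\Phi(v)\|\},\qquad v\in A,
\]
therefore have a positive sum on $Q$. By Brouwer's theorem the map $x\mapsto\sum_v\lambda_v(x)v/\sum_v\lambda_v(x)$ has a fixed point $x\in Q$. At this point $\|\Phi(x-f(x))\|<\eps$, and the inequality persists at nearby points of $S\cap Q$.
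\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (4)$\Rightarrow$(1)$\Rightarrow$(3) and (2)$\Rightarrow$(1) are clear.

(3)$\Rightarrow$(5). Let $S$ be the set of terms of a sequence in $C$ with no $\sigma(X,Z)$-Cauchy subsequence. By Lemma~\ref{lem:FU} there are a compact set $L\subset Z$ and a sequence in $S$ with no $\sigma(X,L)$-Cauchy subsequence. The map given by Theorem~\ref{thm:map} then violates (3).

(5)$\Rightarrow$(4). By Lemma~\ref{lem:brouwer}, $0$ is in the $\sigma(X,Z)$-closure of a countable set $T\subset\{x-f(x):x\in C\}$. Applying (5) twice, we see that each sequence in $C-C$ has a $\sigma(X,Z)$-Cauchy subsequence. So the closure of $T$ in $\R^Z$ is Fr\'echet-Urysohn by Lemma~\ref{lem:FU}, and some sequence in $T$ tends to $0$ pointwise on $Z$.

Finally, (5) passes to subsets, so (5)$\Rightarrow$(2) follows from (5)$\Rightarrow$(1).
\end{proof}

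\section{The weak-AFPP in LCS, $\ell_1$-sequences and Lipschitz maps}\label{sec:3}

Let now $X$ be a Hausdorff LCS. A bounded sequence $(u_n)$ in $X$ is an \emph{$\ell_1$-sequence} if some continuous seminorm $p$ satisfies
\begin{equation}\label{eq:l1}
p\Big(\sum_{i=1}^na_iu_i\Big)\ge\sum_{i=1}^n|a_i|,\qquad n\in\N,\ a_1,\dots,a_n\in\R;
\end{equation}
see \cite[Proposition 3.2]{BKL}. We call a map $f\colon C\to C$ \emph{Lipschitz} if there is a continuous seminorm $q$ such that, for each continuous seminorm $\rho$ and some constant $c_\rho$, we have $\rho(f(x)-f(y))\le c_\rho\,q(x-y)$ for all $x,y\in C$. In normed spaces this is the usual notion.

The space $X$ belongs to the class $\mathfrak G$ of Cascales and Orihuela \cite{CO} if $X^*$ is covered by an increasing family $(A_\alpha)_{\alpha\in\N^\N}$ such that countable subsets of each $A_\alpha$ are equicontinuous. By the Alaoglu-Bourbaki theorem such a family is a c-resolution. The class $\mathfrak G$ contains all metrizable LCS, all $(LF)$-spaces and all $(DF)$-spaces \cite{CO}. The following theorem therefore contains \cite[Theorem 3.3]{BKL}.

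\begin{thm}\label{thm:l1}
Let $C$ be a nonempty bounded convex subset of a Hausdorff LCS $X$. Assume that $X$ belongs to $\mathfrak G$, or that $C-C$ is metrizable. Then the following are equivalent.
\begin{itemize}
\item[(1)] $C$ has the weak-AFPP.
\item[(2)] Every Lipschitz map $f\colon C\to C$ has a weak approximate fixed point sequence.
\item[(3)] Every weak-to-weak continuous map $f\colon C\to C$ has a weak approximate fixed point sequence.
\item[(4)] $C$ contains no $\ell_1$-sequence.
\item[(5)] Every sequence in $C$ has a weakly Cauchy subsequence.
\end{itemize}
\end{thm}

When bounded sets are metrizable, the equivalence of (4) and (5) is due to \cite{Ru,KM}. The implications (2)$\Rightarrow$(4) and (3)$\Rightarrow$(4) hold in every LCS, as we show first. We need the following extension of the Lin-Sternfeld theorem \cite[Theorem 4.1]{BKR}: \emph{if a bounded convex set $C$ is not totally bounded for a continuous seminorm $q$, then there is a map $f\colon C\to C$, Lipschitz with respect to this $q$, such that $0$ is not in the closure of $\{x-f(x):x\in C\}$.} We apply it to an integral seminorm, of the kind classically used to produce completely continuous noncompact operators on Banach spaces containing $\ell_1$.

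\begin{pro}\label{prop:lip}
Let $X$ be any Hausdorff LCS, and let $C\subset X$ be a bounded convex set containing an $\ell_1$-sequence. Then there are an equicontinuous set $L\subset X^*$ and two self-maps of $C$, one Lipschitz and one weak-to-weak continuous, neither of which has a $\sigma(X,L)$-approximate fixed point sequence.
\end{pro}

\begin{proof}
Let $p$ be as in \eqref{eq:l1} and let $L=\{z\in X^*:|z|\le p\}$, a compact set. By the Hahn-Banach theorem, elements of $L$ take every pattern of values $\pm1$ on the $\ell_1$-sequence. Hence that sequence has no $\sigma(X,L)$-Cauchy subsequence, and Theorem~\ref{thm:map} provides the weakly continuous map.

Take $(u_n)$, $a$, $b$, $M$, $\pi$ from Lemma~\ref{lem:cantor}. By the Hahn-Banach and Riesz theorems there is a Radon probability $\mu$ on $M$ whose image under $\pi$ is the Haar measure of $\{0,1\}^\N$. Put
\[
q(x)=\int_M|z(x)|\,d\mu(z),\qquad x\in X.
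\]
Then $q\le p$, and $q(u_n-u_m)\ge(b-a)/2$ for $n\ne m$. So $C$ is not $q$-totally bounded. Let $f$ be the map from the theorem just quoted.

Suppose that $x_n-f(x_n)\to0$ pointwise on $L$. As $p$ is bounded on $C-C$, dominated convergence gives $q(x_n-f(x_n))\to0$. With $y_n=f(x_n)$ we get, for each continuous seminorm $\rho$,
\[
\rho(y_n-f(y_n))\le c_\rho\,q(x_n-y_n)\to0.
\]
This contradicts the choice of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:l1}]
We first find a set $Z\subset X^*$ with two properties:
\begin{itemize}
\item[(a)] $Z$ has a c-resolution $(A_\alpha)$ such that countable subsets of each $A_\alpha$ are equicontinuous;
\item[(b)] each $x^*\in X^*$ can be uniformly approximated on $B=C-C$ by elements of $Z$.
\end{itemize}
If $X\in\mathfrak G$, take $Z=X^*$. If $B$ is metrizable, choose continuous seminorms $p_n$ such that the sets $B\cap\{p_n\le1\}$ form a neighborhood base at $0$ in $B$. Let $Z=\bigcup_n\{z\in X^*:|z|\le p_n\}$. Then (a) holds. Given $x^*\in X^*$ and $0<\eps<1$, choose $n$ with $|x^*|\le\eps$ on $B\cap\{p_n\le1\}$. On the linear span of $B$ we have $|x^*|\le\eps\|\cdot\|_B+p_n$, where $\|\cdot\|_B$ is the Minkowski functional of $B$. By the Hahn-Banach theorem, $x^*=y+z$ on this span, with $|y|\le\eps\|\cdot\|_B$ and $|z|\le p_n$. Extending $z$ to $X$ under the same bound, we obtain (b).

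By (b), $\sigma(X,Z)$-null sequences in $C-C$ are weakly null, and $\sigma(X,Z)$-Cauchy sequences in $C$ are weakly Cauchy. So Theorem~\ref{thm:main} shows that (5) implies (1), (2) and (3). By Proposition~\ref{prop:lip}, each of these implies (4).

Assume (4), and let $N\subset A_\alpha$ be countable. The seminorm $x\mapsto\sup_{z\in\overline N}|z(x)|$ is continuous by (a). Hence Rosenthal's theorem shows that each sequence in $C$ has a $\sigma(X,\overline N)$-Cauchy subsequence. Lemma~\ref{lem:FU} now gives (5).
\end{proof}

In normed spaces the Lipschitz constant can be made optimal.

\begin{cor}\label{cor:normed}
Let $C$ be a bounded convex subset of a normed space, and suppose that $C$ contains an $\ell_1$-sequence. For each $\eps>0$ there is a $(1+\eps)$-Lipschitz self-map of $C$ with no weak approximate fixed point sequence.
\end{cor}

\begin{proof}
Let $f$ be the Lipschitz map of Proposition~\ref{prop:lip}. For $0<\lambda\le1$, the map $x\mapsto(1-\lambda)x+\lambda f(x)$ has the same weak approximate fixed point sequences as $f$. Take $\lambda$ small.
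\end{proof}

One cannot take $\eps=0$, since $1$-Lipschitz self-maps of $C$ have approximate fixed point sequences even in norm. The next statement is a form of Theorem~\ref{thm:l1} that holds in all LCS.

\begin{cor}\label{cor:all}
A nonempty bounded convex subset $C$ of a Hausdorff LCS $X$ contains no $\ell_1$-sequence if and only if it has the $\sigma(X,L)$-AFPP for every equicontinuous set $L\subset X^*$.
\end{cor}

\begin{proof}
Sufficiency follows from Proposition~\ref{prop:lip}. For necessity we may assume that $L$ is closed, hence compact. Now apply Rosenthal's theorem and Theorem~\ref{thm:main} with $Z=L$.
\end{proof}

In the presence of a c-resolution, both questions of \cite{BKL} have positive answers.

\begin{cor}\label{cor:pos}
Let $X$ be a Hausdorff LCS whose dual has a c-resolution. Then the following are equivalent: {\rm(i)} $X$ has the weak-AFPP; {\rm(ii)} $X$ satisfies {\rm(R)}; {\rm(iii)} bounded separable subsets of $X$ are weakly Fr\'echet-Urysohn.
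\end{cor}

\begin{proof}
For (i)$\Rightarrow$(ii), apply Theorem~\ref{thm:main} to the closed convex hull of a bounded sequence. For (ii)$\Rightarrow$(iii), apply Lemma~\ref{lem:FU} to a countable dense subset. Lemma~\ref{lem:brouwer} gives (iii)$\Rightarrow$(i).
\end{proof}

\section{Weak-AFPP in LCS without a c-resolution}\label{sec:4}

It is natural to expect that the equivalence in Corollary~\ref{cor:tvs} holds in every LCS. The example $(\ell_1,w)$ of \cite[Example 4.2]{BKL} says nothing against this, because it fails (R) as well as the weak-AFPP. We now show that the equivalence is false in general.

\begin{thm}\label{thm:counter}
There is a complete Hausdorff LCS $(X,\tau)$, with $\tau$ its Mackey topology, such that:
\begin{itemize}
\item[(i)] Every bounded sequence in $X$ has a weakly Cauchy subsequence.
\item[(ii)] Some nonempty bounded closed convex set $C\subset X$, which is separable and metrizable, has a weak-to-$\tau$ continuous self-map with no weak approximate fixed point sequence.
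\item[(iii)] Some countable bounded subset of $X$ is not weakly Fr\'echet-Urysohn.
\end{itemize}
\end{thm}

The space lies inside the dual of a $C(K)$ space of Johnson-Lindenstrauss type \cite{JL}. Such duals were proposed in \cite{BKL} as candidates for (iii), and (iii) alone can be derived from the classical fact that the compactum below is not Fr\'echet-Urysohn. The real content is (ii), for which the almost disjoint family and the map have to be fitted to each other.

\begin{proof}
\emph{The space.} Let $\N_0=\N\cup\{0\}$ and $\Gamma=\N_0\times\N_0$. By a \emph{chain} we mean an infinite set $\{(i_k,j_k):k\in\N\}\subset\Gamma$ with
\[
i_{k+1}\ge i_k+3\quad\text{and}\quad j_{k+1}>j_k\qquad\text{for all }k.
\]
Let $\mathcal A_0$ be a maximal family of chains with pairwise finite intersections. Let $\mathcal A$ consist of the members of $\mathcal A_0$, the columns $\{i\}\times\N_0$ and the rows $\N_0\times\{j\}$. Distinct members of $\mathcal A$ have finite intersection.

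Topologize $\Gamma\cup\mathcal A$ as follows. Points of $\Gamma$ are isolated, and the basic neighborhoods of $A\in\mathcal A$ are the sets $\{A\}\cup(A\setminus E)$ with $E\subset\Gamma$ finite. Let $K=\Gamma\cup\mathcal A\cup\{\infty\}$ be the one-point compactification. It is a scattered compact Hausdorff space, so $C(K)^*=\ell_1(K)$. Since $\Gamma$ is dense in $K$, restriction identifies $C(K)$ with a closed subspace $Z$ of $\ell_\infty(\Gamma)$. This subspace contains the constants and the indicators of all singletons and of all members of $\mathcal A$.

Let $X=\ell_1(\Gamma)\subset C(K)^*$, and let $\tau$ be the Mackey topology of the dual pair $(X,Z)$. Thus $X^*=Z$. By the uniform boundedness principle, $\tau$ is weaker than the norm topology and has the same bounded sets. As $K$ is scattered, $C(K)$ is an Asplund space, and so its dual ball is weak$^*$ sequentially compact (see \cite[Theorems 1.1.4 and 2.1.2]{Fa}). This proves (i).

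\emph{The map.} Let $C$ be the set of all $x\in X$ with $x\ge0$ and $\|x\|=1$, viewed as probability measures on $\Gamma$. It is bounded, convex and weakly closed. For $x,y\in C$ and finite $E\subset\Gamma$ we have
\[
\|x-y\|\le2\sum_{a\in E}|x(a)-y(a)|+2x(\Gamma\setminus E).
\]
So the weak topology, $\tau$ and the norm topology agree on $C$, and $C$ is separable and metrizable. The functionals
\[
F_i(x)=x\big(\{(t,s)\in\Gamma:t\le i\}\big),\qquad G_j(x)=x\big(\{(t,s)\in\Gamma:s\ge j\}\big)
\]
belong to $Z$; here $F_{-1}=0$. Let $\varphi\colon[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,\frac1{20}]$ and to $1$ on $[\frac1{10},1]$. For $x\in C$ put
\[
\xi(x)=\sum_{i=0}^\infty\big(1-\varphi(F_i(x))\big),\qquad\eta(x)=\sum_{j=0}^\infty\varphi(G_j(x)).
\]
Since $F_i\uparrow1$ and $G_j\downarrow0$ on $C$, both sums are locally finite, and $\xi,\eta$ are continuous. With $\lambda_i(r)=\max\{0,1-|r-i|\}$, define a continuous map $f\colon C\to C$ by
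\[
f(x)(i,j)=\lambda_i(\xi(x)+1)\,\lambda_j(\eta(x)).
\]
Let $m=\lfloor\xi(x)\rfloor$ and $l=\lfloor\eta(x)\rfloor$. Then $f(x)$ is supported by the four points of $\{m+1,m+2\}\times\{l,l+1\}$, and
\begin{equation}\label{eq:quant}
F_m(x)>\tfrac1{20},\qquad F_{m-1}(x)<\tfrac1{10},\qquad G_l(x)<\tfrac1{10}.
\end{equation}
Indeed, failure of these inequalities would give $\xi(x)\ge m+1$, $\xi(x)\le m-1$ and $\eta(x)\ge l+1$, respectively.

\emph{Proof of} (ii). Suppose that $x_n-f(x_n)\to0$ weakly, and let $m_n,l_n$ be the integers attached to $x_n$. By \eqref{eq:quant},
\[
F_{m_n}(x_n-f(x_n))>\tfrac1{20},\qquad G_{l_n}(f(x_n)-x_n)>\tfrac9{10}.
\]
So neither $(m_n)$ nor $(l_n)$ has a constant subsequence, and both tend to infinity. Choose
\[
a_n=(i_n,j_n)\in\{m_n+1,m_n+2\}\times\{l_n,l_n+1\}
\]
with $f(x_n)(a_n)\ge\frac14$. Some subsequence of $(a_n)$ enumerates a chain. By maximality of $\mathcal A_0$, there is $A\in\mathcal A_0$ such that $a_n\in A$ for infinitely many $n$.

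Fix such an $n$, and let $(i,j)\in A$. Since $A$ is a chain, either $i\le i_n-3\le m_n-1$, or $j\ge j_n\ge l_n$. Hence
\[
x_n(A)\le F_{m_n-1}(x_n)+G_{l_n}(x_n)<\tfrac15,\qquad\text{while}\qquad f(x_n)(A)\ge\tfrac14.
\]
The indicator of $A$ belongs to $X^*$, so $x_n-f(x_n)$ does not tend weakly to $0$. This contradiction proves (ii). Assertion (iii) follows from (ii) and Lemma~\ref{lem:brouwer}.

\emph{Completeness.} We use the known link between Mackey completeness and the Mazur property (see \cite{GMR}). Let $\phi$ be a linear functional on $Z$ which is $\sigma(Z,X)$-continuous on each absolutely convex $\sigma(Z,X)$-compact set. By Grothendieck's completeness theorem \cite[\S21.9]{Ko} it suffices to show that $\phi\in X$.

A $\sigma(Z,X)$-null sequence $(z_n)$ is norm bounded. The map $c\mapsto\sum_nc_nz_n$ from the unit ball of $\ell_1=c_0^*$ into $Z$ is weak$^*$-to-$\sigma(Z,X)$ continuous, so its range is absolutely convex and compact. Hence $\phi(z_n)\to0$. In particular $\phi$ is norm continuous, that is, $\phi\in\ell_1(K)$. Let $E_n$ be finite sets increasing to $\Gamma$. The indicators of the clopen sets $\{A\}\cup(A\setminus E_n)$, for fixed $A\in\mathcal A$, form a $\sigma(Z,X)$-null sequence, and so do those of $K\setminus E_n$. By dominated convergence, $\phi(\{A\})=0$ for all $A\in\mathcal A$, and $\phi(K\setminus\Gamma)=0$. Thus $\phi(\{\infty\})=0$ as well, and $\phi\in\ell_1(\Gamma)$.
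\end{proof}

\begin{rem}
The example limits several possible extensions. The dual of $X$ is a countable union of separable metrizable balls, so in Corollary~\ref{cor:tvs} $K$-analyticity cannot be replaced by the existence of a countable network. In Theorem~\ref{thm:l1} metrizability of $C-C$ cannot be weakened to that of $C$. Finally, $C$ is norm closed in $C(K)^*$. So the Asplund space $Y=C(K)$ has a dual without the $\sigma(Y^*,Y)$-AFPP, in contrast with \cite[Proposition 2.3(ii)]{BKL}.
\end{rem}

We turn to the reverse implications in the two questions. For the weak-AFPP a standard space is enough.

\begin{example}
Let $I=\{0,1\}^\N$. The product $\R^I$ has the weak-AFPP and fails {\rm(R)}.
\end{example}

\begin{proof}
Bounded closed sets are compact, so the Schauder-Tychonoff theorem applies. The bounded sequence of the functions $y\mapsto y(n)$ on $I$ has no pointwise convergent subsequence.
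\end{proof}

For the Fr\'echet-Urysohn property we adapt the construction of Galvin and Miller \cite{GaM}. A family of open sets is an \emph{$\omega$-cover} of $Y$ if each finite subset of $Y$ lies in one of its members. By the Gerlits-Nagy theorem \cite{GN}, the space $C_p(Y)$ of continuous functions with the pointwise topology is Fr\'echet-Urysohn if and only if each $\omega$-cover of $Y$ contains a sequence $(U_n)$ such that each point of $Y$ lies in all but finitely many $U_n$. For $Y\subset\{0,1\}^\N$ it is enough to consider countable covers by open subsets of $\{0,1\}^\N$.

\begin{example}\label{ex:CH}
Assume the continuum hypothesis. There is $Y\subset\{0,1\}^\N$ such that $C_p(Y)$ is weakly Fr\'echet-Urysohn and fails {\rm(R)}.
\end{example}

\begin{proof}
List the countable families of open subsets of $\{0,1\}^\N$ as $\mathcal U_\alpha$ and the infinite subsets of $\N$ as $I_\alpha$, $\alpha<\omega_1$. Write $\partial y=\{n:y(n)\ne y(n+1)\}$. We construct points $y_\alpha$ and infinite sets $B_\alpha\subset\N$, decreasing modulo finite sets.

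At stage $\alpha$, let $\{t_1,t_2,\dots\}$ consist of the eventually constant sequences and the points $y_\beta$, $\beta<\alpha$. Take an infinite set $B$ almost contained in each earlier $B_\beta$. If $\mathcal U_\alpha$ is not an $\omega$-cover of $\{t_1,t_2,\dots\}$, put $B_\alpha=B$. Otherwise start with any $k_1\in B$. Given $k_n$, choose $U_n\in\mathcal U_\alpha$ containing $t_1,\dots,t_n$ and the finitely many $y$ with $\partial y\subset[1,k_n]$. As $U_n$ is open, there is $k_{n+1}>k_n$ in $B$ such that $U_n$ contains every $y$ which is constant on $(k_n,k_{n+1}]$. Put $B_\alpha=\{k_n:n\in\N\}$. In either case choose $y_\alpha$ with $\partial y_\alpha\subset B_\alpha$ which takes both values infinitely often on $I_\alpha$.

Let $Y$ consist of the eventually constant sequences and all the $y_\alpha$. Suppose that $\mathcal U_\alpha$ is an $\omega$-cover of $Y$. Each point $y\in Y$ is either one of the points $t_i$ of stage $\alpha$, or has $\partial y$ almost contained in $B_\alpha$. In both cases $y$ lies in all but finitely many of the sets $U_n$ of that stage. So $C_p(Y)$, which carries its weak topology, is Fr\'echet-Urysohn. By the choice of the $y_\alpha$, no subsequence of the coordinate functions converges pointwise on $Y$.
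\end{proof}

We have not obtained a characterization of the weak-AFPP valid in all LCS. Theorem~\ref{thm:map} gives a necessary condition, and Theorem~\ref{thm:counter} shows that it is not sufficient. We also leave the following questions open.

\begin{problems}\leavevmode
\begin{itemize}
\item Does {\rm(R)} imply the weak-AFPP in barrelled spaces?
\item Can one construct, without extra set-theoretic assumptions, a Hausdorff LCS which fails {\rm(R)} and whose bounded separable subsets are weakly Fr\'echet-Urysohn?
\end{itemize}
\end{problems}

\end{document}
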